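\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ball}{{\mathbb B}}

\title[The Schr\"odinger-Poisson mass threshold]{A short proof of the sharp mass threshold for Schr\"odinger-Poisson minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeanjean and Luo determined, for $p\in[3,\frac{10}{3}]$, the values of $c>0$ for which
$$F(u)=\frac12\int_{\R^3}|\nabla u|^2dx+\frac14\int_{\R^3}\int_{\R^3}\frac{|u(x)|^2|u(y)|^2}{|x-y|}dxdy-\frac1p\int_{\R^3}|u|^pdx$$
has a minimizer under the constraint $\|u\|_2^2=c$. We give a short, self-contained proof of their theorem, the threshold mass included. Averaging one scaling inequality over the translates of a cutoff shows directly that suitable minimizing sequences are tight up to translations. The proof uses no vanishing lemma, no Brezis-Lieb splitting, and no continuity or subadditivity of the minimal energy.
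\end{abstract}
\maketitle

\section{Introduction}

We consider the Schr\"odinger-Poisson equation
\begin{equation}\label{eq}
-\Delta u-\lambda u+(|x|^{-1}\ast|u|^2)u-|u|^{p-2}u=0\quad\mbox{in }\R^3 .
\end{equation}
Its solutions are the profiles of standing waves $e^{-i\lambda t}u(x)$ in a mean-field model where Coulomb repulsion competes with a local attraction. One may fix the frequency $\lambda$, as in \cite{R,ZZ}, or fix the mass $\|u\|_2^2$ and obtain $\lambda$ as a Lagrange multiplier. The second choice leads to the problem
$$m(c):=\inf_{u\in S(c)}F(u),\qquad S(c):=\{u\in H^1(\R^3):\|u\|_2^2=c\},$$
where $c>0$ and
$$F(u):=\frac12\int_{\R^3}|\nabla u|^2dx+\frac14\int_{\R^3}\int_{\R^3}\frac{|u(x)|^2|u(y)|^2}{|x-y|}dxdy-\frac1p\int_{\R^3}|u|^pdx.$$

Bellazzini and Siciliano found minimizers for small $c$ when $2<p<3$ in \cite{BS}, and for large $c$ when $3<p<\frac{10}3$ in \cite{BS1}. Jeanjean and Luo \cite{JL} then settled the range $3\le p\le\frac{10}3$. Catto, Dolbeault, S\'anchez and Soler \cite{CDSS} gave a unified treatment by concentration-compactness and expressed the threshold mass through the best constant in an interpolation inequality. Siciliano and Silva \cite{SS} later described it by a nonlinear Rayleigh quotient.

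Our purpose is to prove the result of \cite{JL} by simpler means. It has two parts, the first of which describes the function $m$. Put
$$c_1:=\inf\{c>0:m(c)<0\},\qquad c_2:=\inf\{c>0:F(u)\le0\mbox{ for some }u\in S(c)\}.$$

\begin{thm}[\cite{JL}]\label{th1}
\begin{itemize}
\item[(i)] Let $3<p<\frac{10}3$. Then $0<c_1<\infty$. The function $m$ vanishes on $(0,c_1]$, and it is negative and strictly decreasing on $(c_1,\infty)$.
\item[(ii)] Let $p=3$. Then $m$ vanishes identically.
\item[(iii)] Let $p=\frac{10}3$. Then $0<c_2<\infty$. One has $m=0$ on $(0,c_2]$ and $m=-\infty$ on $(c_2,\infty)$.
\end{itemize}
\end{thm}

The second part is the sharp existence statement.

\begin{thm}[\cite{JL}]\label{th2}
\begin{itemize}
\item[(i)] For $3<p<\frac{10}3$, the infimum $m(c)$ is attained exactly when $c\ge c_1$.
\item[(ii)] For $p=3$ and for $p=\frac{10}3$, it is never attained.
\end{itemize}
\end{thm}

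\begin{remark}
The difficulty lies in the existence of minimizers. For $c>c_1$, it is quoted in \cite{JL} from \cite{BS1}. A second compactness argument then reaches $c=c_1$ from minimizers of larger mass. That argument uses the continuity of $m$, the vanishing lemma of Lions \cite{L}, and a Brezis-Lieb splitting of $F$, including its Coulomb term \cite{ZZ}. The treatment in \cite{CDSS} rests on the vanishing lemma and on strict subadditivity. The streamlined schemes of \cite{BFV,JLu} for related problems also have two stages: they first find a nonzero weak limit and then split it off.

Here a single explicit inequality, Lemma \ref{loc}, replaces all of these steps. It bounds from below the fraction of the mass that lies in one ball, and so excludes vanishing and dichotomy together. It applies to $c=c_1$ and to $c>c_1$ alike. Apart from weak compactness in $H^1(\R^3)$, the only compactness result we use is Rellich's theorem on a ball. Neither \eqref{eq} nor the Pohozaev identity enters the proofs of Theorems \ref{th1} and \ref{th2}.
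\end{remark}

\begin{remark}
Several ingredients are borrowed. Both scalings in Section \ref{prelim} appear in \cite{JL}. Inequality \eqref{L3} is due to Lions \cite{L2}, and \eqref{GN} is a coarse form of inequalities in \cite{BFV,CDSS}. The description of the threshold by a scale-invariant quotient follows \cite{CDSS,SS}. The value $m(c_2)=0$, which is not stated in \cite{JL}, is in \cite{CDSS}. Averaging over the translates of a cutoff is a device of Lieb \cite{Li}, whose compactness lemma produces a nonzero weak limit. The concentration function, and the choice of centers in Lemma \ref{comp}, come from \cite{L}. What we add is to apply the averaging to the inequality \eqref{piece}, which loses so little that it captures the whole mass.
\end{remark}

Combined with the Pohozaev identity, the same estimates give in a few lines the companion result on critical points. See \cite{SS} for a sharper range of masses.

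\begin{thm}[\cite{JL}]\label{th3}
The restriction of $F$ to $S(c)$ has no critical point if $3<p\le\frac{10}3$ and $c$ is small enough, or if $p=3$ and $c>0$ is arbitrary.
\end{thm}

The separate quasilinear problem also studied in \cite{JL} is not considered here.

\medskip
\noindent\textbf{Notations:} We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and
$$A(u):=\|\nabla u\|_2^2,\qquad B(u):=\int_{\R^3}\int_{\R^3}\frac{|u(x)|^2|u(y)|^2}{|x-y|}dxdy,\qquad D(u):=\|u\|_2^2,$$
$$E(u):=\frac12A(u)+\frac14B(u),\qquad N(u):=\frac1p\|u\|_p^p,\qquad\sigma:=2p-6 .$$
Thus $F=E-N$. The open ball with center $y$ and radius $R$ is $\Ball_R(y)$, with $\Ball_R:=\Ball_R(0)$, and
$$M_R(u):=\sup_{y\in\R^3}\int_{\Ball_R(y)}|u|^2dx .$$
Positive constants depending only on $p$ are denoted by $K$. We always assume $3\le p\le\frac{10}3$.

\section{Preliminary results}\label{prelim}

For $t>0$ let $u_t(x):=t^2u(tx)$ and $u^t(x):=t^{3/2}u(tx)$. A change of variables gives
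\begin{gather}
D(u_t)=tD(u),\qquad E(u_t)=t^3E(u),\qquad N(u_t)=t^{3+\sigma}N(u),\label{s1}\\
D(u^t)=D(u),\qquad F(u^t)=\frac{t^2}2A(u)+\frac t4B(u)-t^{\frac32(p-2)}N(u).\label{s2}
\end{gather}
Letting $t\to0$ in \eqref{s2} shows that $m(c)\le0$ for every $c>0$.

\begin{lem}\label{ineq}
Set $\alpha:=\frac{3(p-2)}4$ and $\beta:=\frac{2p-3}3$. Every nonzero $u\in H^1(\R^3)$ satisfies
\begin{gather}
\|u\|_3^3\le E(u),\label{L3}\\
N(u)\le K\,D(u)^{2p-3-3b}E(u)^b\quad\mbox{for all }b\in[\alpha,\beta].\label{GN}
\end{gather}
\end{lem}

\begin{proof}
The potential $\phi=|x|^{-1}\ast|u|^2\in\mathcal D^{1,2}(\R^3)$ solves $-\Delta\phi=4\pi|u|^2$. Testing with $\phi$ gives $\|\nabla\phi\|_2^2=4\pi B(u)$. Testing with $|u|$ then gives
$$\|u\|_3^3=\int_{\R^3}\nabla|u|\cdot\frac{\nabla\phi}{4\pi}\,dx\le\frac12A(u)+\frac1{8\pi}B(u)\le E(u).$$
Next, by H\"older's inequality,
$$\|u\|_p^p\le D(u)^{\frac{6-p}4}\big(\|u\|_6^6\big)^{\frac{p-2}4},\qquad
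\|u\|_p^p\le\big(\|u\|_3^3\big)^{\frac{6-p}3}\big(\|u\|_6^6\big)^{\frac{p-3}3}.$$
With \eqref{L3} and the Sobolev inequality $\|u\|_6^6\le KE(u)^3$, these are the cases $b=\alpha$ and $b=\beta$ of \eqref{GN}. The other cases are weighted geometric means of these two.
\end{proof}

We have $\alpha\le1\le\beta$, and both inequalities are strict when $3<p<\frac{10}3$. In that range $m(c)$ is finite, because $F\ge E-Kc^{(6-p)/4}E^\alpha$ on $S(c)$.

The next estimate is the main step.

\begin{lem}\label{loc}
Let $3<p<\frac{10}3$. For all $c>0$, $u\in S(c)$ and $R>3$,
\begin{equation}\label{main}
\Big(1-\frac3R\Big)N(u)\le\Big(\frac{M_R(u)}c\Big)^{\sigma}\Big(E(u)-m(c)+\frac{3c}{2R}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $v\in H^1(\R^3)$ with $0<D(v)\le c$, and put $t=c/D(v)\ge1$. Then $v_t\in S(c)$, so \eqref{s1} and $m(c)\le0$ give
$$E(v)-t^\sigma N(v)=t^{-3}F(v_t)\ge t^{-3}m(c)\ge t^{-1}m(c).$$
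In other words,
\begin{equation}\label{piece}
N(v)\le\Big(\frac{D(v)}c\Big)^\sigma\Big(E(v)+\frac{|m(c)|}cD(v)\Big).
\end{equation}
This also holds for $v=0$.

Let $\chi(x):=\min\{1,(R-|x|)_+\}$. We apply \eqref{piece} to the functions $w_y:=\chi(\cdot-y)u$, $y\in\R^3$. Since $D(w_y)\le M_R(u)\le c$, we get
\begin{equation}\label{piece2}
N(w_y)\le\Big(\frac{M_R(u)}c\Big)^\sigma\Big(E(w_y)+\frac{|m(c)|}cD(w_y)\Big).
\end{equation}
It remains to integrate in $y$. Write $\langle f\rangle:=|\Ball_R|^{-1}\int_{\R^3}f(y)\,dy$. The shell $\Ball_R\setminus\Ball_{R-1}$ has volume at most $\frac3R|\Ball_R|$, so
$$\langle\chi^p\rangle\ge1-\frac3R,\qquad\langle\chi^2\rangle\le1,\qquad\langle|\nabla\chi|^2\rangle\le\frac3R .$$
By Fubini's theorem,
\begin{align*}
\langle N(w_y)\rangle&=\langle\chi^p\rangle N(u)\ge\Big(1-\frac3R\Big)N(u),\\
\langle D(w_y)\rangle&=\langle\chi^2\rangle\,c\le c,\\
\langle A(w_y)\rangle&=\langle\chi^2\rangle A(u)+\langle|\nabla\chi|^2\rangle\,c\le A(u)+\frac{3c}R,\\
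\langle B(w_y)\rangle&\le\langle\chi^2\rangle B(u)\le B(u).
\end{align*}
In the third line the cross term drops out because $\int_{\R^3}\chi\nabla\chi\,dy=0$. In the fourth we used $\chi(x-y)^2\chi(x'-y)^2\le\chi(x-y)^2$. Applying $\langle\cdot\rangle$ to \eqref{piece2} now gives \eqref{main}.
\end{proof}

\section{Proofs of the main results}

For $3<p\le\frac{10}3$ and $u\neq0$ define
$$\tau(u):=D(u)\Big(\frac{E(u)}{N(u)}\Big)^{1/\sigma},\qquad c_*:=\inf_{u\ne0}\tau(u).$$
By \eqref{GN} with $b=1$ we have $0<c_*<\infty$. By \eqref{s1} we have $\tau(u_t)=\tau(u)$, while $D(u_t)$ takes every positive value. Hence, for every $c>0$,
\begin{equation}\label{tau}
\inf_{S(c)}\tau=c_*,\qquad\mbox{and}\qquad\frac{N(u)}{E(u)}=\Big(\frac c{\tau(u)}\Big)^\sigma\ \mbox{ for }u\in S(c).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Recall that $m\le0$. If $p=3$, then \eqref{L3} gives $F\ge\frac23E>0$ on $S(c)$, and (ii) follows.

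Let $p>3$. By \eqref{tau}, on $S(c)$ the functional $F=E-N$ is positive if $c<c_*$, is nonnegative if $c=c_*$, and takes negative values if $c>c_*$. Therefore $c_1=c_2=c_*$, with $m=0$ on $(0,c_*]$ and $m<0$ on $(c_*,\infty)$.

Suppose that $p<\frac{10}3$, $c>c_*$ and $t>1$. By \eqref{s1}, $F(u_t)\le t^3F(u)$ for all $u\in S(c)$. As $-\infty<m(c)<0$, we get $m(tc)\le t^3m(c)<m(c)$. This completes (i).

Suppose that $p=\frac{10}3$. Then \eqref{s2} reads $F(u^t)=t^2F(u)-\frac14(t^2-t)B(u)$. Letting $t\to\infty$ we see that
\begin{equation}\label{crit}
m(c)=-\infty\quad\mbox{as soon as }F(u)\le0\mbox{ for some }u\in S(c).
\end{equation}
This applies to every $c>c_*$ and completes (iii).
\end{proof}

For the existence part of Theorem \ref{th2} we use the following consequence of Lemma \ref{loc}.

\begin{lem}\label{comp}
Let $3<p<\frac{10}3$. Assume that $\{u_n\}\subset S(c)$ is bounded in $H^1(\R^3)$, that $F(u_n)\to m(c)$, and that $N(u_n)\ge\delta>0$ for all $n$. Then $m(c)$ is attained.
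\end{lem}

\begin{proof}
We have $E(u_n)-m(c)=N(u_n)+o(1)$. Dividing \eqref{main} by $N(u_n)$, we obtain
\begin{equation}\label{tight}
\liminf_{n\to\infty}M_R(u_n)\ge c\,\Big(\frac{1-3/R}{1+3c/(2\delta R)}\Big)^{1/\sigma}\quad\mbox{for all }R>3.
\end{equation}
The right side tends to $c$ as $R\to\infty$. Fix a radius $r>3$ for which it exceeds $c/2$. After dropping finitely many terms and translating each $u_n$, we may assume that $\int_{\Ball_r}|u_n|^2dx>c/2$ for all $n$.

Let $R\ge r$. Then $M_R(u_n)>c/2$. A ball of radius $R$ carrying more than half of the mass of $u_n$ must meet $\Ball_r$, and so lies in $\Ball_{3R}$. Thus
\begin{equation}\label{center}
\int_{\Ball_{3R}}|u_n|^2dx\ge M_R(u_n).
\end{equation}

By Rellich's theorem, a subsequence of $\{u_n\}$ converges to some $u$ weakly in $H^1(\R^3)$, strongly in $L^2_{loc}(\R^3)$ and almost everywhere. Letting $n\to\infty$ and then $R\to\infty$ in \eqref{center}, we deduce from \eqref{tight} that $D(u)=c$. So $u_n\to u$ in $L^2(\R^3)$, and by interpolation with $L^6(\R^3)$ we get $N(u_n)\to N(u)$. Moreover $E(u)\le\liminf E(u_n)$, by weak lower semicontinuity for $A$ and Fatou's lemma for $B$. Hence $u\in S(c)$ and $F(u)\le m(c)$.
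\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
A minimizer $u$ satisfies $-\infty<m(c)=F(u)\le0$. This is impossible if $p=3$, or if $p>3$ and $c<c_*$, because then $F>0$ on $S(c)$. For $p=\frac{10}3$ it is impossible by \eqref{crit}.

Now let $3<p<\frac{10}3$ and $c\ge c_*=c_1$. If $c>c_*$, take any minimizing sequence $\{u_n\}\subset S(c)$, so that eventually $F(u_n)<0$. If $c=c_*$, use \eqref{tau} to choose $\{u_n\}\subset S(c)$ with $N(u_n)/E(u_n)\to1$. In both cases, for large $n$, \eqref{GN} gives
$$\frac12E(u_n)\le N(u_n)\le K\min\big\{c^{\frac{6-p}4}E(u_n)^\alpha,\ E(u_n)^\beta\big\}.$$
Since $\alpha<1<\beta$, the numbers $E(u_n)$ and $N(u_n)$ are bounded and bounded away from zero. When $c=c_*$ it follows that
$$F(u_n)=E(u_n)\Big(1-\frac{N(u_n)}{E(u_n)}\Big)\to0=m(c),$$
so the sequence is minimizing in this case too. Lemma \ref{comp} now provides a minimizer.
\end{proof}

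\begin{proof}[Proof of Theorem \ref{th3}]
A critical point $u$ of $F$ on $S(c)$ solves \eqref{eq} for some $\lambda\in\R$. It therefore satisfies
$$A(u)-\lambda c+B(u)=pN(u),\qquad\frac12A(u)-\frac32\lambda c+\frac54B(u)=3N(u).$$
The first relation comes from testing \eqref{eq} with $u$. The second is the Pohozaev identity for $H^1$ solutions of \eqref{eq}, see \cite{DM} and \cite[Theorem 2.2]{R}. Eliminating $\lambda$, we find
$$E(u)<A(u)+\frac14B(u)=\frac32(p-2)N(u)\le2N(u).$$
For $p=3$ this contradicts \eqref{L3}. For $p>3$, by \eqref{tau}, it forces $c>2^{-1/\sigma}c_*$.
\end{proof}

\end{document}
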